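\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{/\!/}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{classthm}{Theorem~\ref{thmclass}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{Classifying $Q_0$-Local $\CA(1)$-Modules by Jordan Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Adamyk proved that a bounded below $\CA(1)$-module of finite type with no $Q_1$-Margolis homology is, up to a free summand, a direct sum of shifted seagull modules. We give a short proof of this theorem. Two brief calculations with the central element $Q_1$ show that the reduced part of such a module is determined by a graded vector space with one linear operator. The seagulls are the Jordan chains of that operator. Finite and infinite modules are handled by the same argument.

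\section{Introduction}

The subalgebra $\CA(1)$ of the mod 2 Steenrod algebra, generated by $Sq^1$ and $Sq^2$, governs the Adams spectral sequence for connective real $K$-theory. Its modules are usually studied through their Margolis homology, that is, their homology with respect to the square-zero elements $Q_0=Sq^1$ and $Q_1=Sq^1Sq^2+Sq^2Sq^1$. A module is called \emph{$Q_0$-local} when its $Q_1$-homology vanishes, and \emph{$Q_1$-local} when its $Q_0$-homology does. Bruner showed that every bounded below module sits in a unique triangle between a module of each kind, and he computed the Picard groups of the two local categories \cite{Bruner}. Powell analyzed the lowest degrees of a reduced module. In particular, he gave conditions under which its bottom classes generate copies of $\CA(1)\mm\CA(0)$ \cite[Section 3]{Powell}.

Adamyk \cite{Adamyk} then classified all bounded below $Q_0$-local modules of finite type. Her building blocks are the \emph{seagulls} $\Upsilon_n$, for $1\leq n\leq\infty$, each made of $n$ copies of $\CA(1)\mm\CA(0)$ joined by $Sq^1$. A direct sum of shifted seagulls is a \emph{flock}. She applied the classification to $h_0$-localized Ext groups and to the problem of extending an $\CA(1)$-action to the whole Steenrod algebra. Seagulls also occur as submodules of the Milgram modules in recent work of Debray, Ye and Yu \cite{DYY}.

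The proof in \cite{Adamyk} is the only one we know of. It is an induction over the submodules generated in degrees at most $k$. Within each step a second induction attaches one generator at a time, sorting the existing seagulls into three types and changing bases. Infinite modules need a further argument, which splits off the finite summands and constructs compatible decompositions of what remains. Here we find all the generators at once, so that no extension problems have to be solved.

\subsection{Summary of Results}
We reprove the classification with its original hypotheses.

\begin{classthm}[Adamyk]
Every bounded below $Q_0$-local $\CA(1)$-module of finite type is the direct sum of a free module and a flock of seagulls. In particular, it is stably equivalent to a flock of seagulls.
\end{classthm}

The main observation is that $Sq^2$ is an exact differential on the image of $Q_1$ in any $Q_0$-local module (Lemma~\ref{lemexact}). In a reduced module this yields a space of generators $V$, together with an operator $T\colon V\to V$ defined by
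\[ Sq^1v=Sq^2Sq^1Sq^2\,Tv. \]
Putting $T$ in Jordan form decomposes the module into seagulls. The same operator shows that the flock is unique (Corollary~\ref{corunique}).

Two of our steps have precedents. Lemma~\ref{lemlift} is a version, valid in all degrees at once, of Adamyk's analysis of bottom classes and her normalization of new generators \cite[Sections 2.3 and 2.4]{Adamyk}. Lemma~\ref{lemchains} is known: it is the graded Jordan form, a case of Webb's decomposition of graded modules over a polynomial ring \cite{Webb}. We prove both in full. Apart from the structure of the algebra $\CA(1)$ and K\"onig's lemma, the proof of the theorem quotes only the standard splitting off of free summands.

\subsection{Organization}
Sections~\ref{secstable} and~\ref{secseagulls} fix notation and define the seagulls. Section~\ref{secprops} contains the two calculations, Section~\ref{secchains} the linear algebra, and Section~\ref{secproof} the proof of the theorem. Section~\ref{secapp} treats uniqueness.

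\section{The Classification Theorem}

\subsection{\texorpdfstring{The Algebra $\CA(1)$ and Reduced Modules}{The Algebra A(1) and Reduced Modules}}\label{secstable}
Modules are graded left modules, and all elements and bases we choose are homogeneous. A graded vector space $V$ is \emph{bounded below} if $V_k=0$ for $k\ll0$, and of \emph{finite type} if each $V_k$ is finite dimensional. The symbol $\Sigma^k$ raises degrees by $k$.

\begin{notation}
We write $a=Sq^1$, $b=Sq^2$ and $Q=Q_1=ab+ba$. Thus a module $M$ is $Q_0$-local when the kernel of $Q$ on $M$ equals $QM$.
\end{notation}

The defining relations of $\CA(1)$ are $a^2=0$ and $b^2=aba$. They give $ab^2=b^2a=0$, and hence
\begin{equation}\label{eqrel}
Qa=aQ=b^2,\qquad Qb=bQ=bab,\qquad Qab=Qba=b^3,\qquad Q^2=0.
\end{equation}
In particular, $Q$ is central. We use these identities freely.

Call a module $N$ \emph{reduced} if $b^3N=0$. We need the following standard fact: \emph{every $\CA(1)$-module $M$ splits as $F\oplus N$, with $F$ free and $N$ reduced} \cite[Proposition 13.13]{Margolis}; see also \cite[Section 2]{Powell}. To see this, choose elements $x_i$ such that the $b^3x_i$ form a basis of $b^3M$. The socle of $\CA(1)$ is spanned by $b^3$, so the $x_i$ generate a free submodule $F$. Free $\CA(1)$-modules are injective, so $F$ has a complement $N$, and $b^3N\subseteq F\cap N=0$. Free modules are zero in the stable category, so $M$ is stably equivalent to its \emph{reduced part} $N$.

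\subsection{The Seagull Modules}\label{secseagulls}
We describe the modules of \cite[Section 2.2]{Adamyk} by a basis.

\begin{defn}\label{defseagull}
For $1\leq n\leq\infty$, the \emph{seagull} $\Upsilon_n$ has basis $y_j,\ by_j,\ aby_j,\ baby_j$ for $0\leq j<n$, where $|y_j|=4j$. With the convention $y_{-1}=0$, the action is
\[
\begin{array}{c|cccc}
x & y_j & by_j & aby_j & baby_j\\ \hline
ax & baby_{j-1} & aby_j & 0 & 0\\
bx & by_j & 0 & baby_j & 0
\end{array}
\]
A \emph{flock of seagulls} is a module of the form $\bigoplus_i\Sigma^{k_i}\Upsilon_{n_i}$.
\end{defn}

\begin{thm}[Adamyk]\label{thmclass}
Every bounded below $Q_0$-local $\CA(1)$-module of finite type is the direct sum of a free module and a flock of seagulls. In particular, it is stably equivalent to a flock of seagulls.
\end{thm}

\subsection{\texorpdfstring{Properties of $Q_0$-Local Modules}{Properties of Q0-Local Modules}}\label{secprops}
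The two lemmas of this section need no finiteness hypotheses.

\begin{lemma}\label{lemexact}
Let $N$ be $Q_0$-local, and put $W=bQN$. Then the kernel of $b$ on $QN$ is $W$.
\end{lemma}

\begin{proof}
We have $bW=b^2QN=aQ^2N=0$. Conversely, suppose that $bQx=0$. Then $Q(bx)=0$, so $bx=Qy$ for some $y$. Next,
\[ Q(ax+by)=b(bx+Qy)=0, \]
so $ax=by+Qz$ for some $z$. Therefore
\[ Qx=a(bx)+b(ax)=aQy+b^2y+bQz=bQz\in W. \qedhere\]
\end{proof}

\begin{lemma}\label{lemlift}
Let $N$ be reduced and $Q_0$-local, and put $W=bQN$. Then:
\begin{enumerate}[label=(\roman*)]
\item $baN\subseteq W$ and $b^2N=0$;
\item every $w\in W$ can be written as $w=bQv$ with $av\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any $x$ we have $Q(bax)=b^3x=0$, so $bax\in QN$. Since $b(bax)=0$, Lemma~\ref{lemexact} gives $bax\in W$. Hence $b^2x=a(bax)\in abQN=b^3N=0$.

(ii) Write $w=bQx$. By (i), $Q(ax)=b^2x=0$, so $ax=Qy$ for some $y$. Put $v=x+by$. Then $bQv=w+b^2Qy=w$, and $av=Qy+aby=bay$ lies in $W$ by (i).
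\end{proof}

\subsection{Jordan Chains}\label{secchains}
Let $T$ be a linear operator of degree $-4$ on a graded vector space. A \emph{chain} of length $n$, where $1\leq n\leq\infty$, is a sequence $(v_j)_{0\leq j<n}$ of nonzero homogeneous elements with $Tv_0=0$ and $Tv_j=v_{j-1}$ for $j>0$.

\begin{lemma}\label{lemchains}
Let $V$ be a bounded below graded $\FF_2$-vector space of finite type, with an operator $T$ of degree $-4$. Then $V$ has a basis that is a disjoint union of chains.
\end{lemma}

\begin{proof}
The spaces $K^j=\ker T\cap\im T^j$ form a decreasing sequence, which is eventually constant in each degree. By extending bases in each degree, choose a basis $E$ of $K^0=\ker T$ such that $E\cap K^j$ is a basis of $K^j$ for every $j$.

For each $e\in E$, choose a longest chain $(e_j)$ with $e_0=e$. One exists: if $e$ begins arbitrarily long finite chains, then it begins an infinite chain by K\"onig's lemma, because each $V_k$ is a finite set. The term $e_j$ is defined exactly when $e\in K^j$. So in the exact sequence
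\[ 0\longrightarrow\ker T^j\longrightarrow\ker T^{j+1}\xrightarrow{\ T^j\ }K^j\longrightarrow0, \]
the elements $e_j$ map bijectively to the basis $E\cap K^j$. By induction on $j$, the $e_i$ with $i\leq j$ form a basis of $\ker T^{j+1}$. Since $V$ is bounded below, it is the union of these kernels.
\end{proof}

\subsection{Classification of Bounded Below Modules}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmclass}]
Write the module as $F\oplus N$, with $F$ free and $N$ reduced. As a summand, $N$ is $Q_0$-local, bounded below and of finite type. Put $W=bQN=babN$.

Lift each element of a basis of $W$ as in Lemma~\ref{lemlift}(ii), and let $V\subseteq N$ be the span of the lifts. Then $bab\colon V\to W$ is bijective and $aV\subseteq W$. The equation
\[ av=bab\,Tv \]
therefore defines a linear operator $T$ of degree $-4$ on $V$. By Lemma~\ref{lemchains}, $V$ has a basis $\CB$ that is a disjoint union of chains.

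For a chain $(v_j)$ of length $n$ in $\CB$, define $\Sigma^{|v_0|}\Upsilon_n\to N$ by sending $y_j,\ by_j,\ aby_j,\ baby_j$ to $v_j,\ bv_j,\ abv_j,\ babv_j$. This map respects the table in Definition~\ref{defseagull}. Indeed, $av_0=0$ and $av_j=babv_{j-1}$ for $j>0$ by the definition of $T$, and the four zero entries hold because $a^2$ and $b^2=aba$ annihilate $N$. Summing over the chains gives an $\CA(1)$-map $\Phi$ from a flock of seagulls to $N$.

For $v\in V$ we have $bav\in bW=0$, so $abv=Qv$. Thus $\Phi$ carries the basis of the flock to the family
\begin{equation}\label{eqbasis}
v,\quad bv,\quad Qv,\quad bQv\qquad(v\in\CB).
\end{equation}
Lemma~\ref{lemexact} and $Q_0$-locality give exact sequences
\[
0\to W\to QN\xrightarrow{\ b\ }W\to0
\qquad\text{and}\qquad
0\to QN\to N\xrightarrow{\ Q\ }QN\to0.
\]
The elements $bQv$ form a basis of $W$. By the first sequence, the elements $Qv$ and $bQv$ form a basis of $QN$. These are the images under $Q$ of the elements $v$ and $bv$, so by the second sequence \eqref{eqbasis} is a basis of $N$. Hence $\Phi$ is an isomorphism.
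\end{proof}

\section{An Application: Counting the Seagulls}\label{secapp}

The space $V$ depends on choices. When $T$ is transported to $W$, however, the choices disappear, and the flock can be read off from dimensions of subspaces.

\begin{cor}\label{corunique}
Let $M$ be as in Theorem~\ref{thmclass}, with reduced part $N$, and put $W=babN$. The rule
\[ \tau(babx)=ax\qquad\text{whenever } ax\in W \]
defines a linear operator $\tau$ on $W$. In any flock stably equivalent to $M$, the number of summands $\Sigma^k\Upsilon_n$ with $j<n\leq\infty$ is
\[ d_{k,j}=\dim\big(\ker\tau\cap\im\tau^j\big)_{k+5}. \]
The flock is therefore unique up to the order of its summands.
\end{cor}

\begin{proof}
Flocks are reduced, and stably equivalent modules have isomorphic reduced parts \cite[Propositions 13.13 and 14.1]{Margolis}. So we may identify the given flock with $N$. By the table in Definition~\ref{defseagull}, the subspace $\{x: ax\in W\}$ is spanned by the elements $y_i$, $aby_i$ and $baby_i$ of the various seagulls. Both $a$ and $bab$ vanish on the last two kinds. Hence $\tau$ is well defined, and $\tau(baby_i)=baby_{i-1}$. It follows that $\ker\tau\cap\im\tau^j$ has a basis consisting of the elements $baby_0$ of the seagulls $\Sigma^k\Upsilon_n$ with $n>j$. This proves the formula. The numbers $d_{k,j}$ are finite, so $\Sigma^k\Upsilon_n$ occurs $d_{k,n-1}-d_{k,n}$ times when $n$ is finite, and $\Sigma^k\Upsilon_\infty$ occurs $\min_j d_{k,j}$ times.
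\end{proof}

\begin{thebibliography}{9}

\bibitem{Adamyk}
K.~Adamyk, \emph{Classifying and extending $Q_0$-local $\CA(1)$-modules}, New York J. Math. \textbf{29} (2023), 939--980. Section numbers refer to the July 2021 version of arXiv:2107.02837.

\bibitem{Bruner}
R.~R.~Bruner, \emph{Idempotents, localizations and Picard groups of $\CA(1)$-modules}, arXiv:1211.0213.

\bibitem{DYY}
A.~Debray, W.~Ye and M.~Yu, \emph{An Atiyah--Hirzebruch to Adams map and the hastened Adams spectral sequence for supercohomology}, arXiv:2611.24725.

\bibitem{Margolis}
H.~R.~Margolis, \emph{Spectra and the Steenrod Algebra}, North-Holland, Amsterdam, 1983.

\bibitem{Powell}
G.~Powell, \emph{Truncated projective spaces, Brown--Gitler spectra and indecomposable $\CA(1)$-modules}, arXiv:1404.5200.

\bibitem{Webb}
C.~Webb, \emph{Decomposition of graded modules}, Proc. Amer. Math. Soc. \textbf{94} (1985), 565--571.

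\end{thebibliography}

\end{document}
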